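\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\def\cO{\mathcal{O}}
\def\Nm{\mathop{\rm Nm}}
\def\bk{\mathbf{k}}

\begin{document}
\begin{center}
\textbf{WHICH OBSERVABLES OBEY MICROCAUSALITY\\ ON NONCOMMUTATIVE SPACETIME}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the exact support of the commutator for every hermitian, normal-ordered Moyal polynomial of degree at least two in free fields of any spin and their derivatives, in dimension $d\geq3$. For $\theta\neq0$ it is the light wedge if $\theta^{0i}=0$ in some frame, and all of spacetime otherwise. This proves a conjecture of Greenberg and shows that time derivatives play no role in it. We then replace the Moyal phases by arbitrary continuous, polynomially bounded functions of the momenta. Such an observable obeys microcausality if and only if it is an ordinary Wick polynomial in finitely many mutually local free fields. We assume neither Lorentz covariance nor locality relative to the original fields. It follows that microcausality of star powers cannot be restored by averaging over $\theta$ or by adding finitely many heavier fields.
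\end{abstract}

\section{Introduction}

Noncommuting coordinates have been proposed as a way to build a smallest length into quantum field theory~\cite{sny,dfr}, and they also arise in limits of string theory~\cite{sw}. In the best known version,
\begin{equation}
[\hat x^\mu,\hat x^\nu]_-=i\theta^{\mu\nu}
\end{equation}
with constant $\theta$, and the product of fields at one point becomes the Moyal product,
\begin{equation}
e^{-ik\cdot x}\star e^{-il\cdot x}=e^{-\frac i2k\cdot\theta l}\,e^{-i(k+l)\cdot x},
\qquad(\theta l)^\mu=\theta^{\mu\nu}l_\nu. \label{star}
\end{equation}
The phase is not a polynomial in the momenta, so the usual proof that composite observables commute at spacelike separation no longer applies.

The question has so far been studied for particular observables. Chaichian, et al~\cite{cnt}, found that a two-particle matrix element of the equal-time commutator of $:\!\phi\star\phi\!:$ vanishes when $\theta^{0i}=0$. Greenberg~\cite{gre} showed that this fails once one factor is differentiated in time. He conjectured that microcausality fails for all polynomial observables with an odd number of time derivatives, among them the current of a charged scalar field. Soloviev~\cite{sol} removed the time derivative and found the support of the commutator of $:\!\phi\star\phi\!:$ for $d=4$ with only $\theta^{12}\neq0$.

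In this paper we settle the question for all polynomial observables built from finitely many free fields. In Sec.~3 we show that for every Moyal polynomial of degree at least two, and every $\theta\neq0$,
\begin{equation}
{\rm supp}\,[\cO(z),\cO(0)]_-=\mbox{closure of }\ \{z:z^2\geq0\}+{\rm range}\,\theta. \label{supp}
\end{equation}
In Sec.~4 we allow any translation-invariant product with continuous, polynomially bounded kernels, and show that the only microcausal observables are ordinary Wick polynomials in mutually local free fields.

The difficulty in the general case is cancellation. A matrix element of the commutator is a sum over the number of contractions and over the ways of attaching the particles to the two points. Such a sum can vanish outside the light cone even though its terms do not. We separate the terms with Klein--Gordon operators, which introduces denominators, and then use the factorized form of a contraction to remove the denominators.

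\section{Calculation of $[\cO(x),\cO'(y)]_-$}

We use the following conventions. The dimension is $d\geq3$, the signature is $(+,-,\dots,-)$, and $C=\{z:z^2=0\}$. The mass shell $H_m=\{k\neq0:k^2=m^2\}$ has two connected sheets, with characteristic functions $\chi_\pm$. We put $\epsilon=\chi_+-\chi_-$ and $d\mu=\delta(k^2-m^2)d^dk$.

There are finitely many species $\alpha$ of free bosons and fermions, with masses $m_\alpha\geq0$. Spin states count as species. A \emph{mode} is a pair $(\alpha,k)$ with $k\in H_{m_\alpha}$. We denote it by $k$, and write $-k=(\alpha,-k)$ and $\int dk=\sum_\alpha\int d\mu$. The operator $a(k)$ annihilates a particle if $k^0>0$, and $a(-k)=a(k)^\dagger$. The normalization is such that the linear fields $\psi_u(x)=\int dk\,u(k)e^{-ik\cdot x}a(k)$ obey
\begin{equation}
\langle0|\psi_u(x)\psi_v(y)|0\rangle=\int dk\,\chi_+(k)u(k)v(-k)e^{-ik\cdot(x-y)}.
\end{equation}
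The adjoint of $\psi_u$ is $\psi_{u^\dagger}$, where $u^\dagger(k)=\overline{u(-k)}$.

A \emph{type} $\tau$ consists of all species with a given mass $m$ and statistics $s$, where $s=0$ for bosons and $s=1$ for fermions. For $k\in H_m$ define the pairing
\begin{equation}
\langle u,v\rangle_\tau(k)=\epsilon(k)^s\sum_{\alpha\in\tau}u(\alpha,k)v(\alpha,-k). \label{pair}
\end{equation}
Then $\langle v,u\rangle_\tau(k)=(-1)^s\langle u,v\rangle_\tau(-k)$ and $\langle u,u^\dagger\rangle_\tau=\epsilon^s\sum_{\alpha\in\tau}|u|^2$. If $u$ and $v$ are of type $\tau$, the (anti)commutator of $\psi_u(z)$ and $\psi_v(0)$ is $\Delta[\langle u,v\rangle_\tau](z)$, where
\begin{equation}
\Delta[f](z)=\int_{H_m}d\mu\,\epsilon(k)f(k)e^{-ik\cdot z}.
\end{equation}

By a \emph{polynomial observable} we mean a hermitian field
\begin{equation}
\cO(x)=\sum_{n=0}^N\int dk_1\cdots dk_n\,K_n(k_1,\dots,k_n)\,
e^{-i(k_1+\dots+k_n)\cdot x}:\!a(k_1)\cdots a(k_n)\!: \label{obs}
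\end{equation}
with continuous kernels obeying $|K_n|\leq{\rm const}\prod_i(1+|k_i|)^\sigma$ for some $\sigma$. Each kernel is symmetric up to the usual fermion signs, and vanishes unless the number of fermionic modes is even. The degree of $\cO$ is the largest $n$ with $K_n\neq0$.

Smeared with a Schwartz function, $\cO$ preserves the space of finite-particle vectors with bounded, rapidly decreasing wave functions. Indeed, the created momenta all lie in the forward cone, and the test function controls their sum. For the same reason the contraction integrals below converge absolutely after smearing.

For a list of modes $p$, let $\bar p$ be the total momentum, and let $p^\dagger$ be the list in reverse order with every momentum negated. Wick's theorem gives the term of $[\cO(x),\cO'(y)]_-$ with $j\geq1$ contractions between $K_n$ and $K'_{n'}$ as
\begin{equation}
j!\binom nj\binom{n'}j\int dp\,dq\;e^{-i\bar p\cdot x-i\bar q\cdot y}\,
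I_j(p,q;x-y):\!a(p)a(q)\!:,
\end{equation}
where $p$ and $q$ have lengths $n-j$ and $n'-j$, and
\begin{align}
I_j(p,q;z)=\int&dk_1\cdots dk_j\,K_n(p,k_1,\dots,k_j)K'_{n'}(-k_j,\dots,-k_1,q)
\prod_i\epsilon(k_i)^{s_i}\nonumber\\
&\times\Big[\prod_i\chi_+(k_i)-\prod_i\chi_-(k_i)\Big]e^{-i(k_1+\dots+k_j)\cdot z}. \label{Ij}
\end{align}
After symmetrization, the coefficient of $:\!a(r_1)\cdots a(r_M)\!:$ at $x=z$, $y=0$ is
\begin{equation}
G_M(r;z)=\sum_{n+n'-2j=M}\ \sum_{|S|=n-j}c\;e^{-i\bar r_S\cdot z}\,I_j(r_S,r_{S^c};z). \label{G}
\end{equation}
Here $S\subset\{1,\dots,M\}$, $r_S$ is the corresponding sublist, and each $c$ is a nonzero combinatorial factor. Normal-ordered expansions are unique and the smeared coefficients are continuous in $r$. Hence the commutator vanishes for $x-y$ in an open set $U$ if and only if every $G_M(r;\cdot)$ vanishes on $U$.

The single contractions are the important terms. Define the \emph{slices} $u_p(k)=K_n(p,k)$ and $v_q(k)=K'_{n'}(k,q)$. Then
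\begin{equation}
I_1(p,q;\cdot)=\sum_\tau\Delta[f^\tau_{pq}],\qquad f^\tau_{pq}=\langle u_p,v_q\rangle_\tau. \label{f}
\end{equation}
For slices of the same kernel, symmetry gives $v_q=\pm u_q$ and hermiticity gives $v_{p^\dagger}=u_p^\dagger$. We need five facts about these expressions.

\textbf{(A) Polynomials on a mass shell.} Let $R_m$ be the ring of restrictions of complex polynomials to $H_m$. Every function on $H_m$ can be written uniquely as $f=f_e(\bk)+k^0f_o(\bk)$, and $f\in R_m$ means that $f_e$ and $f_o$ are polynomials. In that case put
\begin{equation}
\Nm f=f(k^0,\bk)f(-k^0,\bk)=f_e^2-(\bk^2+m^2)f_o^2.
\end{equation}
Since $\bk^2+m^2$ is not a square, $\Nm f\neq0$ if $f\neq0$. Thus a nonzero $f\in R_m$ has a nowhere dense zero set, and $R_m$ has no zero divisors. The elements of $R_m$ with a given order of growth form a finite-dimensional space, which is therefore closed under pointwise limits. The bounded elements are constant.

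\textbf{(B) Locality of $\Delta[f]$.} Let $f$ be continuous and polynomially bounded. Then $\Delta[f]$ vanishes at spacelike $z$ if and only if $f\in R_m$. Indeed, its Cauchy data at $z^0=0$ are the Fourier transforms of $f_o$ and $-if_e$, and these are supported at the origin only if $f_o$ and $f_e$ are polynomials. Conversely, for $f\in R_m$ we have $\Delta[f]=f(i\partial)\Delta[1]$, and $\Delta[1]$ is a multiple of the Pauli--Jordan function.

Accordingly, a \emph{local set of free fields} is a finite set of fields $\psi_u$, closed under adjoints, in which each $u$ is continuous, polynomially bounded and of a single type, and all pairings are polynomials.

\textbf{(C) Singularities of $\Delta[f]$.} If $0\neq f\in R_m$, the singular support of $\Delta[f]$ is exactly $C$. The Pauli--Jordan function is smooth off $C$, and at each $z\in C\setminus\{0\}$ its wave front set is nonempty and consists of covectors proportional to $z$~\cite{dh}. A differential operator cannot remove a point of the wave front set at which its principal symbol is nonzero~\cite{hor}. The top homogeneous part of $f_e+k^0f_o$ is a nonzero element of $R_0$, so it is nonzero on a dense subset of $C$. The claim follows because singular supports are closed.

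\textbf{(D) Multiple contractions.} Suppose that the product of kernels and signs in the first line of Eq.(\ref{Ij}), summed over the species within given types, is a polynomial in $k_1,\dots,k_j$. Then its contribution to $I_j$ is a sum of terms
\begin{equation}
\prod_ih_i(i\partial)\Delta^+_{m_i}(z)-\prod_ih_i(i\partial)\Delta^-_{m_i}(z),
\qquad\Delta_m^\pm(z)=\int d\mu\,\chi_\pm(k)e^{-ik\cdot z},
\end{equation}
with polynomials $h_i$. These vanish at spacelike $z$, where $\Delta_m^+$ and $\Delta_m^-$ are smooth and equal. This argument also works in two dimensions if the masses are positive.

\textbf{(E) Isolating one term.} Write $r=(p,q)$, where $p=r_{S_0}$ and $S_0=\{1,\dots,n-1\}$. Let $\mathcal S$ be a collection of subsets that contains $S_0$ and in which $|S|\leq n-1$. Suppose that the sum of the terms of Eq.(\ref{G}) with $j=1$ and $S\in\mathcal S$ vanishes on an open set $U$. Then for every type $\tau$,
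\begin{equation}
\Delta[\ell_{pq}f^\tau_{pq}]=0\ \mbox{ on }U,\qquad
\ell_{pq}(k)=\prod_{S\in\mathcal S\setminus\{S_0\}}\ \prod_{m'}
\big[(k+\bar p_A-\bar q_B)^2-m'^2\big], \label{iso}
\end{equation}
where $A=S_0\setminus S$, $B=S\setminus S_0$, and $m'$ runs over the masses.

To see this, note that $(i\partial-\bar r_S)^2-m'^2$ annihilates the part of the term $S$ in which the contracted line has mass $m'$. Apply all these operators except the one with $S=S_0$ and $m'$ equal to the mass of $\tau$. They preserve vanishing on $U$. The statistics of the contracted line is fixed by $p$, so at most one term survives, and it is multiplied by $\ell_{pq}$ and a nonzero constant.

In every factor of $\ell_{pq}$ the set $A$ is nonempty. If all $S\in\mathcal S$ have the same size, $B$ is nonempty too. A factor is a nonzero element of $R_m$ whenever $\bar p_A\neq\bar q_B$. Hence, for each $q$, we have $\ell_{pq}\neq0$ for an open dense set of $p$.

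\section{Calculation of the support for Moyal observables}

Take a local set of free fields whose functions $u$ are real-analytic on each sheet. This includes the usual finite-component free fields of any mass and spin, neutral or charged, and any finite number of their derivatives. For such fields, the two-point matrix $P(k)$ of the hermitian components is a polynomial. On the forward sheet it is positive semidefinite, and of constant rank by Lorentz covariance. We may then take the $u$'s on that sheet to be the rows of $P(k)^{1/2}$.

A \emph{Moyal polynomial} is a polynomial observable that is a linear combination of products $:\!\psi_{u_1}\star\dots\star\psi_{u_n}\!:$ of these fields. By Eq.(\ref{star}), the kernel of such a product is the symmetrization of
\begin{equation}
u_1(k_1)\cdots u_n(k_n)\exp\Big(-\frac i2\sum_{i<j}k_i\cdot\theta k_j\Big). \label{moyal}
\end{equation}
Let $\theta\neq0$, and let $\cO$ be a Moyal polynomial of degree $N\geq2$. The slices of $K_N$ have the form
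\begin{equation}
u_p(k)=\sum_\gamma e^{ik\cdot\theta(\gamma p)}\,w_\gamma(p;k),
\qquad\gamma\in\{\pm\tfrac12\}^{N-1},\quad\gamma p=\sum_i\gamma_ip_i.
\end{equation}
Here $w_\gamma(p;\cdot)$ is a linear combination of the functions of the local set, with coefficients that are real-analytic in $p$.

Since $K_N\neq0$, some $w_\beta(p;\cdot)$ has a nonzero component of some type $\tau$, for some $p$. Fix the species and the sheets of the entries of this $p$, and call the resulting connected manifold of lists $X$. For $p,p'\in X$ and $q=p'^\dagger$ we find
\begin{equation}
f^\tau_{pq}(k)=\sum_{\gamma,\gamma'}e^{ik\cdot\xi_{\gamma\gamma'}}h_{\gamma\gamma'}(k),
\qquad\xi_{\gamma\gamma'}=\theta(\gamma p-\gamma'p'),
\end{equation}
where $h_{\gamma\gamma'}=\langle w_\gamma(p),w_{\gamma'}(p')^\dagger\rangle_\tau\in R_m$.

Each of the following three conditions holds on an open dense subset of $X\times X$. First, $h_{\beta\beta}\neq0$, because its coefficients are analytic in $(p,p')$ and it is nonzero at a point with $p=p'$. Second, the vectors $\xi_{\gamma\gamma'}$ are distinct, because $\theta\neq0$. Third, $\ell_{pq}\neq0$, where $\mathcal S$ consists of all subsets of size $N-1$.

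Suppose that the commutator of $\cO$ with itself vanishes on an open set $U$. The top coefficient $G_{2N-2}$ contains only single contractions of $K_N$ with itself, so (E) gives
\begin{equation}
\sum_{\gamma,\gamma'}\Delta[\ell_{pq}h_{\gamma\gamma'}](z-\xi_{\gamma\gamma'})=0\quad\mbox{on }U. \label{cones}
\end{equation}
Take $(p,p')$ obeying the three conditions. By (C), the term $\gamma=\gamma'=\beta$ is singular at every point of $C+\xi_{\beta\beta}$, and each other term is smooth off its own shifted cone. Two distinct shifted cones intersect within a hyperplane, which by (A) is nowhere dense in either cone. If $U$ met $C+\xi_{\beta\beta}$, it would therefore contain a point at which exactly one term of Eq.(\ref{cones}) is singular, which is impossible. Thus $U$ misses $C+\xi_{\beta\beta}$. Since $U$ is open, this extends to all $(p,p')\in X\times X$.

Now set $p_i=p_i'$ for $i\geq2$, so that $\xi_{\beta\beta}=\pm\frac12\theta(p_1-p_1')$. Every spacelike vector is the difference of two points of a given sheet, as one sees in a frame where its time component vanishes. The support of the commutator is closed, so it contains
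\begin{equation}
C+\theta b\qquad\mbox{for every }b\mbox{ with }b^2\leq0. \label{lower}
\end{equation}
Let $L$ be the range of $\theta$. Antisymmetry gives $L^\perp=\ker\theta$. There are two cases.

\emph{$L$ contains a vector $\eta=\theta b\neq0$ with $\eta^2\geq0$.} Since $b\cdot\eta=0$, we have $b^2\leq0$, and the support contains $C+t\eta$ for all real $t$. The equation $(z-t\eta)^2=0$ has a real solution for every $z$ if $\eta$ is timelike, and for every $z$ with $z\cdot\eta\neq0$ if $\eta$ is lightlike. The support is therefore all of spacetime.

\emph{$L$ is spacelike.} Equivalently, $\ker\theta$ contains a timelike vector $e$, so that $\theta^{0i}=0$ in some frame. Any $b$ can be made orthogonal to $e$ without changing $\theta b$. Write $z=z_\parallel+z_L$ with $z_\parallel\in L^\perp$ and $z_L\in L$. By Eq.(\ref{lower}) the support contains $C+L$, which is the light wedge $\{z_\parallel^2\geq0\}$.

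It remains to show that in this case every $I_j$ vanishes where $z_\parallel^2<0$. This region is empty if $\dim L^\perp=1$, so let $\dim L^\perp\geq2$. The Moyal phases depend only on the components $k_L$, and the pairings of the free fields are polynomials. For fixed $k_{1L},\dots,k_{jL}$, the product of kernels and signs in Eq.(\ref{Ij}), summed over species within types, is thus a polynomial in the $k_{i\parallel}$. Moreover,
\begin{equation}
d\mu=dk_L\,\delta(k_\parallel^2-m^2-|k_L|^2)\,dk_\parallel.
\end{equation}
Smear with a test function supported in $z_\parallel^2<0$ and integrate over the $k_{i\parallel}$ first. By (D), applied in the Minkowski space $L^\perp$ with squared masses $m_i^2+|k_{iL}|^2$, the result vanishes for almost all $k_{iL}$. This completes the proof of Eq.(\ref{supp}).

\noindent\textbf{Result 1.} \emph{Let $d\geq3$ and $\theta\neq0$, and let $\cO$ be a Moyal polynomial of degree at least two. The support of $[\cO(x),\cO(y)]_-$ in $z=x-y$ is the light wedge $\{z_\parallel^2\geq0\}$ if $\theta^{0i}=0$ in some frame, and all of spacetime otherwise.}

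A Moyal polynomial therefore obeys microcausality if and only if it is at most linear in the fields. This proves Greenberg's conjecture for all composite observables, including the charged current, whatever the number of time derivatives. Since Eq.(\ref{lower}) used only $K_N$, no terms of lower degree can make the support smaller.

\section{Commutator of general fields and observables}

We now drop the Moyal form of the kernels. Consider a finite family of polynomial observables, all of degree at most $N$. We let the lists $p$ and $q$ also record the member of the family whose kernel is sliced.

Call a pair of degrees $(n,n')$ \emph{regular} if $f^\tau_{pq}$ is a polynomial for all $\tau$ and for all $p$ and $q$ of lengths $n-1$ and $n'-1$. This notion is symmetric in $n$ and $n'$. We make three observations and then show that microcausality forces every pair to be regular.

\textbf{(F) A regular pair contributes nothing at spacelike separation.} Consider the function of $k_1,\dots,k_j$ in (D). As a function of one $k_i$, with the others fixed, it is a finite sum of single contractions $\pm f^\tau_{\tilde p\tilde q}$, where $\tilde p$ and $\tilde q$ include the other contracted modes. It is thus a polynomial in each variable separately, with order of growth at most $2\sigma$. By (A) it is a polynomial jointly, and (D) applies for every $j$.

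\textbf{(G) If $(n,n)$ is regular, the slices of degree $n$ span a finite-dimensional space.} Let $E_n^\tau$ be the span of their components of type $\tau$. It is closed under $\dagger$, and its pairings are polynomials with order of growth at most $2\sigma$.

Regard $u(k)$, for $u\in E_n^\tau$, as a vector indexed by the species in $\tau$. Let $\rho$ be the largest dimension of the space of these vectors as $k$ varies. Choose $u_1,\dots,u_\rho$ that are independent at some $k$. The Gram determinant $\det\langle u_i,u_j^\dagger\rangle_\tau$ is then a nonzero polynomial, so the $u_i(k)$ span all the values $u(k)$ for a dense set of $k$. If $\langle u,u_j^\dagger\rangle_\tau=0$ for all $j$, it follows that $u$ vanishes on a dense set, and so $u=0$. Hence $u\mapsto(\langle u,u_j^\dagger\rangle_\tau)_j$ is an injective linear map of $E_n^\tau$ into a finite-dimensional space.

\textbf{(H) Removal of denominators.} Fix $q$. Let $g_p$ be continuous functions on $H_m$ that depend continuously on $p$ and have a common order of growth. Suppose that for all $p$,
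\begin{equation}
\ell_{pq}\,g_p\in R_m\qquad\mbox{and}\qquad D\,g_p\in R_m,
\end{equation}
where $0\neq D\in R_m$ does not depend on $p$. Then $g_p\in R_m$ for all $p$. The same holds with the roles of $p$ and $q$ exchanged, provided that every $B$ in Eq.(\ref{iso}) is nonempty.

For the proof, let $\pi$ be an irreducible factor of $\Nm D$. Since $d-1\geq2$, it has a zero $\boldsymbol\kappa\in\mathbb C^{d-1}$ that is not real. Put $\kappa_\pm=(\pm\sqrt{\boldsymbol\kappa^2+m^2},\boldsymbol\kappa)$. If $\pi$ divides $\Nm\lambda$ for a factor $\lambda$ of $\ell_{pq}$, then $\lambda(\kappa_+)\lambda(\kappa_-)=0$. As a function of one on-shell momentum $p_i$ with $i\in A$,
\begin{equation}
\lambda(\kappa_\pm)=2p_i\cdot(\kappa_\pm+t)+{\rm const},
\end{equation}
where $t$ is a real vector. Since $\kappa_\pm+t\neq0$, this function has a nowhere dense zero set, by (A).

There are finitely many $\pi$ and $\lambda$. Hence, for a dense set of $p$, the polynomial $\Nm\ell_{pq}$ is nonzero and has no factor in common with $\Nm D$. Each of the two functions $(g_p)_e$ and $(g_p)_o$ becomes a polynomial in $\bk$ when multiplied by either of these coprime polynomials. By unique factorization and continuity, both are polynomials. Thus $g_p\in R_m$ for a dense set of $p$, and for all $p$ by (A). The proof with $p$ and $q$ exchanged is identical.

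Now assume that the family obeys microcausality. Order the pairs with $N\geq n\geq n'\geq1$ by decreasing $n+n'$, and for equal sums by decreasing $n$. Suppose that all pairs preceding $(n,n')$ are regular, and consider $G_M$ with $M=n+n'-2$.

The terms with $j\geq2$ come from pairs with a larger sum. The terms with $j=1$ and a degree larger than $n$ also come from preceding pairs. By (F), all these vanish at spacelike $z$. The remaining terms have $j=1$ and $n'-1\leq|S|\leq n-1$. Fix $\tau$ and omit it from the notation. By (E) and (B),
\begin{equation}
\ell_{pq}f_{pq}\in R_m\qquad\mbox{for all }p,q. \label{rat}
\end{equation}

This alone does not make $f_{pq}$ a polynomial, and the possible poles are the source of the cancellations mentioned in Sec.~1. For example, let $R_i$ and $A_i$ be the retarded and advanced Green functions of $(i\partial-r_i)^2-m^2$, with $0<(r_1-r_2)^2<4m^2$. Then $R_1*R_2-A_1*A_2$ vanishes at spacelike $z$, yet it is a sum of two terms $e^{-ir_i\cdot z}\Delta[f_i]$ with rational, nonpolynomial $f_i$. We exclude such poles by using the fact that $f_{pq}$ pairs a function of $(p,k)$ with a function of $(q,k)$.

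\emph{The case $n>n'$.} The pair $(n,n)$ precedes $(n,n')$, so by (G) the slices $u_p$ span a finite-dimensional space. Fix $q$. The $p$ with $\ell_{pq}\neq0$ are dense, so their slices already span this space. Choose a basis $u_{p^1},u_{p^2},\dots$ from among them, and put $D=\prod_i\ell_{p^iq}\neq0$. Every $f_{pq}$ is a linear combination of the $f_{p^iq}$ with coefficients independent of $k$. Hence $Df_{pq}\in R_m$ by Eq.(\ref{rat}), and (H) gives $f_{pq}\in R_m$.

\emph{The case $n=n'$.} If $n=1$ then $\ell_{pq}=1$ and we are done. Otherwise every $A$ and every $B$ is nonempty. For each $k$, the matrix $f_{pq}(k)$ with rows $p$ and columns $q$ has rank at most the number of species, by Eq.(\ref{pair}). Let $\rho$ be its largest rank as $k$ varies. We may assume $\rho\geq1$.

Choose $p^1,\dots,p^\rho$ and $q^1,\dots,q^\rho$ so that the matrix $F_{ij}=f_{p^iq^j}$ is invertible at some $k$. After a small change of the $p^i$ we also have $\ell_{p^iq^j}\neq0$ for all $i,j$. All minors of size $\rho+1$ vanish identically in $k$, which gives
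\begin{equation}
(\det F)\,f_{pq}=\sum_{i,j}f_{pq^j}\,({\rm adj}\,F)_{ji}\,f_{p^iq}. \label{border}
\end{equation}
Define
\begin{equation}
D_0=\det F\prod_{i,j}\ell_{p^iq^j},\qquad D_p=\prod_j\ell_{pq^j},\qquad D'_q=\prod_i\ell_{p^iq}.
\end{equation}
By Eq.(\ref{rat}) and (A), $D_0$ is a nonzero element of $R_m$. By Eqs.(\ref{rat}) and (\ref{border}),
\begin{equation}
D_0D_pD'_q\,f_{pq}\in R_m\qquad\mbox{for all }p,q.
\end{equation}

We remove these denominators in two steps. First fix $p$ with $D_p\neq0$, and apply (H) in the variable $q$ to $g_q=D'_qf_{pq}$, with $D=D_0D_p$. This gives $D'_qf_{pq}\in R_m$ for all $q$. Such $p$ are dense, so by (A) the same holds for all $p$. Next fix $q$ with $D'_q\neq0$, and apply (H) in the variable $p$ to $g_p=f_{pq}$, with $D=D'_q$. This gives $f_{pq}\in R_m$ for all $p$. Such $q$ are dense too, so $(n,n)$ is regular. The induction is complete.

Finally, suppose that all pairs are regular. By (G), the space $E$ spanned by all the $E_n^\tau$ is finite-dimensional. It is closed under $\dagger$ and its pairings are polynomials, so a hermitian basis of $E$, chosen type by type, defines a local set of free fields. Each kernel $K_n$ lies in $E$ as a function of any one of its arguments, and hence $K_n\in E^{\otimes n}$. This says that each observable is an ordinary Wick polynomial in those fields.

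Conversely, the slices of such Wick polynomials lie in the span of the local set. All pairs are then regular, and (F) gives microcausality. We have proved the following.

\noindent\textbf{Result 2.} \emph{Let $d\geq3$. For a finite family of polynomial observables, as defined in Eq.(\ref{obs}), the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{All members of the family commute with themselves and with each other at spacelike separation.}
\item[(b)] \emph{Every single contraction $f^\tau_{pq}(k)$ is a polynomial on its mass shell.}
\item[(c)] \emph{There is a local set of free fields in terms of which every member is an ordinary Wick polynomial with constant coefficients.}
\end{itemize}

The free fields in (c) need not be derivatives of the fields we started with. For one neutral scalar species, both $u(k)=e^{ik\cdot b}$ and $u(k)=(1+\bk^2)^{1/2}$ define a local set.

\section{Related work}

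The closest result to Result 1 is Soloviev's theorem~\cite{sol} (see also~\cite{sol2}), which treats $:\!\phi\star\phi\!:$ for $d=4$ with only $\theta^{12}\neq0$. The displacement of the light cone by a vector proportional to $\theta p$ is visible in his calculation and in that of Greenberg~\cite{gre}, who also used the polynomial criterion (B). Soloviev's proof controls the sign of an explicit Bessel function in one matrix element. Isolating a term and following its singularities lets us treat all degrees, derivatives, spins and $\theta$.

The light wedge was discussed by Alvarez-Gaum\'e, et al~\cite{alv}, and by Chu, et al~\cite{chu}. Our proof that the commutator vanishes outside it follows the idea used in~\cite{sol}. Haque and Joglekar~\cite{hj} studied observables with time derivatives using a version of the Bogoliubov--Shirkov condition. Saxell~\cite{sax} found a violation in one matrix element of the commutator of $:\!\phi\star\phi\!:$ averaged over $\theta$, for a Gaussian weight and for certain rotation-invariant weights. The star commutator, which we have not considered, is treated in~\cite{gre,sol}.

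Result 2 is related to older work in axiomatic field theory. Epstein~\cite{eps} showed that the Lorentz-covariant fields that are local relative to a free field are its Wick polynomials. Bardakci and Sudarshan~\cite{bs} studied Lorentz-invariant local fields whose normal-ordered expansion terminates. Buchholz and Fredenhagen~\cite{bf} and Baumann~\cite{bau} characterized massless scalar Wightman fields without scattering. All of these works use Lorentz covariance, which the observables of a noncommutative theory generally lack. Result 2 assumes a terminating expansion, but it needs only translation covariance and commutativity of the observables among themselves.

\section{Comments about restoring microcausality}

Greenberg~\cite{gre} mentioned two possible remedies: a $\theta$ that transforms under the Lorentz group, and the inclusion of massive states. Result 2 restricts both.

Take one neutral scalar field and a microcausal observable with bounded kernels. The pairings of its slices are bounded polynomials, and hence constants. If $w$ is a nonzero slice, then $|w|^2$ is a nonzero constant and $v\overline w$ is constant for every other slice $v$. All slices are therefore proportional, and
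\begin{equation}
K_n(k_1,\dots,k_n)=c_n\,u(k_1)\cdots u(k_n),\qquad|u|=1. \label{bounded}
\end{equation}
In particular, every kernel has constant modulus. Any product that damps large relative momenta by a bounded form factor thus violates microcausality, whether or not the form factor is Lorentz invariant. An example is the Gaussian kernel of the quantum Wick product~\cite{bdfp}.

In theories with a tensorial $\theta$, one averages the star product over $\theta$~\cite{dfr,ccz}. Let $W$ be any probability measure on antisymmetric matrices, and consider
\begin{equation}
\cO=\int dW(\theta):\!\phi\star\dots\star\phi\!:\qquad(n\geq2\mbox{ factors}).
\end{equation}
Its kernel is an average of phases over $\theta$ and over orderings, and equals $1$ when all momenta coincide. If $\cO$ is microcausal, Eq.(\ref{bounded}) shows that this average always has modulus $1$, so the phases being averaged must agree. Exchanging the first two factors gives $e^{ik_1\cdot\theta k_2}=1$ for $W$-almost all $\theta$.

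Apply this to a countable dense set of pairs $(k_1,k_2)$ on the forward sheet. By continuity, for almost all $\theta$ the function $k_1\cdot\theta k_2$ takes values in $2\pi\mathbb Z$ for all such momenta. It vanishes at $k_1=k_2$, and the sheet is connected and spans momentum space, so $\theta=0$. Thus $\cO$ obeys microcausality only if $W$ is concentrated at $\theta=0$.

Next, start from any polynomial observable that violates microcausality, and introduce finitely many new species whose masses differ from the old ones. Add arbitrary terms of finite degree, each containing a new field. For old modes $p,q$ and an old type $\tau$, the contraction $f^\tau_{pq}$ is unchanged. Condition (b) therefore still fails, and microcausality is not restored.

Our proofs start from the term of highest degree and use finitely many Klein--Gordon operators. They do not cover nonterminating expansions, such as those of interacting fields at finite coupling, or infinite towers of masses. They also do not cover exponentially growing kernels, such as that of the Wick--Voros product~\cite{sol2}. In formal perturbation theory, however, the violations found here are already present at order zero in the coupling, where no interaction can cancel them.

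\end{document}
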